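\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,a4wide,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\setlist{leftmargin=8mm}

\newcommand{\RR}{\mathscr{R}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dM}{{\partial M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\nor}{\mathsf{nor}}
\newcommand{\myicon}{$\,\,\,\triangleright$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Deforming boundary conditions for scalar curvature in one step}
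\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the deformation principle of B\"ar and Hanke for metrics with a lower scalar curvature bound on a manifold with compact boundary.
The theorem is obtained in its full form, for compact families, under the nonstrict mean curvature inequality, and with control of all normal derivatives along the boundary.

The original proof concatenates two deformations, the first of which comes from the local flexibility lemma.
We multiply the desired change of the metric by one explicit cutoff function and estimate the scalar curvature once.
No flexibility lemma is needed.
\end{abstract}

\keywords{Manifolds with boundary, lower scalar curvature bounds, mean curvature, deformations of Riemannian metrics, cutoff functions}

\subjclass[2020]{53C21, 53C23; Secondary: 58D17}

\maketitle
\tableofcontents

\section{Introduction}

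A lower scalar curvature bound on a manifold with boundary leaves room to decrease the mean curvature of the boundary.
An early instance is the theorem of Gromov and Lawson \cite[Thm.~5.7]{GL} that the double of a compact manifold with positive scalar curvature and strictly mean convex boundary again admits positive scalar curvature.
Sharper statements for individual metrics include the gluing theorem of Brendle, Marques, and Neves \cite[Thm.~5]{BMN} and Gromov's bending lemma \cite[p.~705]{Gromov2018}.

B\"ar and Hanke turned this phenomenon into a deformation principle \cite[Thm.~3.7]{BH}.
Given a compact family of metrics with $\scal>\sigma$, it moves the second fundamental forms of the boundary to any prescribed tensor fields whose traces are not larger.
The curvature bound and the boundary metrics are retained, and all normal derivatives along the boundary are known at every stage.
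This is the main deformation result of \cite{BH}.
It underlies the comparison of spaces of metrics with different boundary conditions in that paper, and it has recently been applied to total mean curvature by Frenck, Hanke, and Hirsch \cite{FHH}.
The purpose of this note is to give a simpler proof of it, see Theorem~\ref{master}.
The index-theoretic obstruction in \cite[Sec.~2]{BH} is a separate result and will not concern us.

The proof in \cite{BH} has two stages.
The first uses the family version of the local flexibility lemma \cite[Thm.~1.2 and Addendum~3.4]{BHflex} to bring the metrics into a normal form with large scalar curvature near the boundary.
That lemma cannot change the $1$-jet along the boundary.
Therefore a second stage changes the second fundamental form on a thinner collar, using another cutoff function with two length scales, and its errors are absorbed by the curvature gained before.
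Frerichs has extended the principle to noncompact boundaries \cite{Fr1} and to other curvature conditions \cite{Fr2}.
The latter, which is the most recent treatment we know of, follows the same two stages.

Our argument runs as follows.
Let $t$ be the distance from the boundary and let $g+h$ be the metric which we want to see near $t=0$.
We take $g+\chi(t)h$ for a cutoff function $\chi$.
If $t\dot\chi$ and $t^2\ddot\chi$ are small, then the derivatives of $\chi$ contribute only one term to the scalar curvature which need not be small.
This term is
\[
   -\tfrac{d^2}{dt^2}(t\chi)\cdot 2(n-1)\,(H_g-H_{g+h}),
\]
where $n$ is the dimension and $H$ the mean curvature of the boundary.
It does no harm if $H_{g+h}\le H_g$ and $t\chi$ is almost concave.
For small $\eps>0$, the function $t^{-\eps}$ varies slowly and $t\cdot t^{-\eps}$ is concave.
A truncation of $\eps t^{-\eps}$ therefore meets all requirements at once.
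What remains is to compute the scalar curvature of $g+\lambda h$ for constant $\lambda\in[0,1]$, and this only on the boundary itself.

Several of these ideas are borrowed.
Cutoff functions with small $t\dot\chi$ and $t^2\ddot\chi$ were used by Kobayashi \cite[Lemma~3.2]{Ko} to interpolate between metrics with the same $1$-jet at a point.
Akutagawa and Botvinnik \cite[Sec.~4]{AB} adapted his method to minimal boundaries, where the displayed term vanishes; see also Frenck and Kazaras \cite[Sec.~3]{FK}.
Slowly varying cutoff functions are also the basis of \cite{BHflex}.
Concave profiles are used to exploit the mean curvature inequality in \cite{BMN} and in \cite[Lemma~3.5]{BH}.
The normal form, with its large coefficient of $t^2$, is taken from \cite{BH}.
What we add is the observation that a single function can provide both the slow variation and the concavity.
This makes the intermediate metric and the second estimate unnecessary.

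The note has three further sections.
Section~\ref{cutoff} contains the cutoff function and the curvature estimate.
The deformation principle is proved in Section~\ref{deformation}.
Apart from the existence of geodesic collars, the only outside input is the standard formula \eqref{scal} for the scalar curvature on a collar.
In Section~\ref{applications} we recall how the weak homotopy equivalences of \cite[Thm.~4.1]{BH} follow.

\section{Cutting off a change of the metric} \label{cutoff}

Throughout, $M$ is a smooth manifold of dimension $n\ge2$ whose boundary $\dM$ is compact.
The manifold itself need not be compact.

\subsection{Metrics on a collar}

For a Riemannian metric $g$ on $M$ and small $r>0$, the normal exponential map identifies $[0,r]\times\dM$ with a neighborhood of $\dM$, the \emph{geodesic collar} of width $r$.
There we have
\begin{equation} \label{collar}
   g=dt^2+g_t
\end{equation}
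with Riemannian metrics $g_t$ on $\dM$.
Conversely, if a metric has the form \eqref{collar} on some collar, then the $t$-lines are unit speed geodesics normal to $\dM$, so this collar is the geodesic one.

Derivatives with respect to $t$ are written $\dot g_t$, $\ddot g_t$, and $g_t^{(\ell)}$.
As in \cite{BH}, the second fundamental form and the mean curvature of $\dM$ refer to the interior normal:
\[
   \II_g=-\tfrac12\dot g_0, \qquad H_g=\tfrac1{n-1}\tr_{g_0}(\II_g).
\]
For a scalar product $b$ and a symmetric bilinear form $a$ put $Q_b(a):=\frac34|a|_b^2-\frac14(\tr_b a)^2$.
The Gauss and Riccati equations give, for every metric of the form \eqref{collar},
\begin{equation} \label{scal}
   \scal_g=\scal_{g_t}+Q_{g_t}(\dot g_t)-\tr_{g_t}(\ddot g_t),
\end{equation}
see \cite[Prop.~4.1]{BGM}.

\subsection{The cutoff function}

\begin{lemma} \label{chi}
For all $r,\delta>0$ there is a smooth function $\chi\colon[0,r]\to[0,1]$ which equals $1$ near $0$, vanishes near $r$, and satisfies
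\begin{equation} \label{chibounds}
   |t\dot\chi|\le\delta, \qquad |t^2\ddot\chi|\le\delta, \qquad t\ddot\chi+2\dot\chi\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth, concave, nondecreasing function $\phi\colon[0,\infty)\to[0,1]$ with $\phi(0)=0$ and $\phi=1$ on $[1,\infty)$.
Fix also a smooth function $\rho\colon[0,r]\to[0,1]$ which equals $1$ on $[0,\frac r2]$ and vanishes near $r$.
For $0<\eps<1$ set $\chi(0):=1$ and
\[
   \chi(t):=\rho(t)\,\phi(y), \qquad y:=\eps t^{-\eps} \qquad (0<t\le r).
\]
For small $t$ we have $y\ge1$, so $\chi=1$ near $0$.
On $(0,\frac r2]$ the chain rule gives
\[
   t\dot\chi=-\eps y\phi'(y), \qquad t^2\ddot\chi=\eps(1+\eps)y\phi'(y)+\eps^2y^2\phi''(y).
\]
Both tend to $0$ uniformly as $\eps\to0$, because $y\phi'(y)$ and $y^2\phi''(y)$ are bounded on $[0,\infty)$.
Moreover,
\[
   t(t\ddot\chi+2\dot\chi)=-\eps(1-\eps)y\phi'(y)+\eps^2y^2\phi''(y)\le0 .
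\]
On $[\frac r2,r]$ the function $y$ tends to $0$ in $C^2$ as $\eps\to0$, and so does $\chi$ since $\phi(0)=0$.
Hence \eqref{chibounds} holds on $[0,r]$ once $\eps$ is small.
\end{proof}

\subsection{The scalar curvature estimate}

The next proposition says that such a function may be treated like a constant, provided the mean curvature does not increase.

\begin{proposition} \label{estimate}
Let $g=dt^2+g_t$ be a metric on $[0,r]\times\dM$ and let $h=(h_t)_{t\in[0,r]}$ be a smooth family of symmetric $2$-tensor fields on $\dM$.
Assume that $g+\lambda h=dt^2+g_t+\lambda h_t$ is positive definite for all $\lambda\in[0,1]$ and that
\begin{equation} \label{hyp}
   h_0=0, \qquad \tr_{g_0}(\dot h_0)\ge0 .
\end{equation}
Then there is a constant $c$ such that, for every $\delta\in(0,1]$ and every smooth $\chi\colon[0,r]\to[0,1]$ satisfying \eqref{chibounds}, we have pointwise
\[
   \scal_{g+\chi h}\ \ge\ \min_{\lambda\in[0,1]}\scal_{g+\lambda h}-c\,\delta .
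\]
If $g$ and $h$ depend continuously, in the $C^\infty$-topology, on a parameter in a compact space, then one constant $c$ serves for all parameter values.
\end{proposition}

\begin{proof}
By compactness, the scalar products $g_t+\lambda h_t$, their inverses, and the first two $t$-derivatives of $g_t$ and $h_t$ are bounded, uniformly in the point, in $\lambda\in[0,1]$, and in the parameter.
The constants in the $O$-terms below depend only on these bounds and on $n$.

Fix $t\in[0,r]$ and let $\lambda$ be the number $\chi(t)$.
We compare $f:=g+\chi h$ with $\gamma:=g+\lambda h$ along $\{t\}\times\dM$.
They induce the same metric $f_t=\gamma_t$ on this hypersurface.
By \eqref{chibounds}, the number $u:=t\ddot\chi(t)+2\dot\chi(t)$ satisfies $u\le\delta$ and $|tu|\le3\delta$.
From $h_t=t\dot h_0+O(t^2)$, $\dot h_t=\dot h_0+O(t)$, and \eqref{chibounds} we get
\begin{align*}
   \dot f_t-\dot\gamma_t&=\dot\chi(t)\,h_t=O(\delta),\\
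   \ddot f_t-\ddot\gamma_t&=\ddot\chi(t)\,h_t+2\dot\chi(t)\,\dot h_t=u\,\dot h_0+O(\delta).
\end{align*}
Now apply \eqref{scal} to $f$ and to $\gamma$.
The first terms agree and the second terms differ by $O(\delta)$.
Thus
\[
   \scal_f-\scal_\gamma=-u\,\tr_{\gamma_t}(\dot h_0)+O(\delta)=-u\,\tr_{g_0}(\dot h_0)+O(\delta),
\]
where the last step uses $\gamma_t=g_0+O(t)$ and $|tu|\le3\delta$.
Finally, $u\le\delta$ and \eqref{hyp} give $-u\,\tr_{g_0}(\dot h_0)\ge-\delta\,\tr_{g_0}(\dot h_0)$, and the right hand side is $O(\delta)$.
\end{proof}

\section{The deformation principle} \label{deformation}

Let $\sigma\colon M\to\R$ be continuous.
We write $\RR_{>\sigma}(M)$ for the set of smooth metrics $g$ on $M$ with $\scal_g>\sigma$ and give it the weak $C^\infty$-topology.
The symbol $g|_\dM$ stands for the full tensor $g$ along $\dM$, as opposed to the induced metric $g_0$.

\begin{definition}[{\cite[Def.~3.1]{BH}}]
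A metric $g$ is \emph{$C$-normal}, where $C\in\R$, if on its geodesic collar we have $g_t=g_0-2t\,\II_g-Ct^2g_0$ for all sufficiently small $t$.
\end{definition}

To obtain exactly the statement of \cite{BH}, we parametrize the deformation by means of
\[
   S_1(s):=\min\{1,2-2s\}, \qquad S_2(s):=\max\{0,1-2s\} \qquad (0\le s\le1).
\]

\begin{theorem}[{B\"ar--Hanke \cite[Thm.~3.7]{BH}}] \label{master}
Consider a compact Hausdorff space $K$, a continuous map $g\colon K\to\RR_{>\sigma}(M)$, and a continuous family $k\colon K\to C^\infty(\dM;T^*\dM\otimes T^*\dM)$ of symmetric tensor fields with
\[
   \tfrac1{n-1}\tr_{g(\xi)_0}(k(\xi))\le H_{g(\xi)} \qquad\text{for all }\xi\in K.
\]
Then there is $C_0>0$ with the following property.
Given $C\ge C_0$ and a neighborhood $\U$ of $\dM$, one can find a continuous map $f\colon K\times[0,1]\to\RR_{>\sigma}(M)$ such that, for all $\xi$ and $s$,
\begin{enumerate}[(a)]
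\item \label{a} $f(\xi,0)=g(\xi)$;
\item \label{b} $f(\xi,1)$ is $C$-normal;
\item \label{c} $f(\xi,s)|_\dM=g(\xi)|_\dM$, and hence $f(\xi,s)_0=g(\xi)_0$;
\item \label{d} $\II_{f(\xi,s)}=S_1(s)\,\II_{g(\xi)}+(1-S_1(s))\,k(\xi)$, and hence $\II_{f(\xi,1)}=k(\xi)$;
\item \label{e} $f(\xi,s)$ is $\big(S_2(s)\widetilde C+(1-S_2(s))C\big)$-normal whenever $g(\xi)$ is $\widetilde C$-normal;
\item \label{f} $\ddot f(\xi,s)_0=S_2(s)\,\ddot g(\xi)_0-2(1-S_2(s))\,C\,g(\xi)_0$;
\item \label{g} $f(\xi,s)_0^{(\ell)}=S_2(s)\,g(\xi)_0^{(\ell)}$ for all $\ell\ge3$;
\item \label{h} $f(\xi,s)=g(\xi)$ on $M\setminus\U$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $K$ and $\dM$ are compact, the metrics $g(\xi)$ have geodesic collars of a common width $r$.
The collar embeddings depend continuously on $\xi$ in the $C^\infty$-topology, since they are obtained by solving the geodesic equation.
For each $\xi$ we work on the collar of $g(\xi)$, and we drop $\xi$ and $s$ from the notation.
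By compactness there is $\eta>0$ with $\scal_g>\sigma+2\eta$ on all these collars.

\smallskip
\emph{The choice of $C_0$.}
Put $A:=2(\II_g-k)$, so that $\tr_{g_0}(A)\ge0$.
Since $Q_{g_0}$ is a quadratic form and $K\times\dM$ is compact, there is $C_0>0$ such that on $K\times\dM$
\begin{equation} \label{C0}
   \tr_{g_0}(\ddot g_0)\ge-C_0
   \qquad\text{and}\qquad
   Q_{g_0}(\dot g_0+\mu A)-Q_{g_0}(\dot g_0)\ge-\mu C_0 \quad\text{for all }\mu\in[0,1].
\end{equation}
Let $C\ge C_0$ and $\U$ be given.

\smallskip
\emph{The change of the metric.}
Put $p:=1-S_1(s)$ and $q:=1-S_2(s)$, and note that $0\le p\le q\le1$.
With the Taylor remainder $R_t:=g_t-g_0-t\dot g_0$ we define
\[
   h_t:=p\,tA-q\,(R_t+Ct^2g_0).
\]
Then $h_0=0$ and $\dot h_0=pA$, so \eqref{hyp} holds.
Furthermore, $\ddot h_0=-q(\ddot g_0+2Cg_0)$.
For $\lambda\in[0,1]$, formula \eqref{scal} and the inequalities \eqref{C0} show that along $\dM$
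\begin{align*}
   \scal_{g+\lambda h}-\scal_g
   &=Q_{g_0}(\dot g_0+\lambda pA)-Q_{g_0}(\dot g_0)+\lambda q\big(\tr_{g_0}(\ddot g_0)+2(n-1)C\big)\\
   &\ge-\lambda pC_0+\lambda qC_0\ \ge\ 0 .
\end{align*}
The triple $(\xi,s,\lambda)$ ranges over a compact space.
So we can decrease $r$ until the collars lie in $\U$ and, on them, every $g+\lambda h$ is positive definite and satisfies $\scal_{g+\lambda h}\ge\scal_g-\eta$.

\smallskip
\emph{The deformation.}
Let $c$ be the constant of Proposition~\ref{estimate} for the parameter space $K\times[0,1]$.
Choose $\delta\in(0,1]$ with $c\delta\le\eta$, take $\chi$ from Lemma~\ref{chi}, and set
\begin{equation} \label{deff}
   f:=g+\chi h
\end{equation}
on the collar and $f:=g$ elsewhere.
The function $\chi$ is independent of $(\xi,s)$, takes values in $[0,1]$, and vanishes near $r$.
Hence $f$ is a smooth Riemannian metric on $M$ which depends continuously on $(\xi,s)$.
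On the collar, Proposition~\ref{estimate} yields
\[
   \scal_f\ge\scal_g-2\eta>\sigma .
\]
Thus $f$ takes values in $\RR_{>\sigma}(M)$.

Property \ref{h} holds by the choice of $r$, property \ref{a} because $h=0$ for $s=0$, and property \ref{c} because $h_0=0$.
The metric $f$ has the form \eqref{collar} on the collar of $g$, so this is its own geodesic collar as well.
For small $t$ we have $\chi(t)=1$ and therefore
\[
   f_t=g_0-2t\big((1-p)\,\II_g+p\,k\big)+(1-q)R_t-q\,Ct^2g_0 .
\]
Differentiating at $t=0$ gives \ref{d}, \ref{f}, and \ref{g}.
For $s=1$ we have $q=1$, which gives \ref{b}.
If $g$ is $\widetilde C$-normal, then $R_t=-\widetilde Ct^2g_0$ for small $t$, which gives \ref{e}.
\end{proof}

\begin{remark}
The proof also gives the refinements of the theorem stated in \cite[Rem.~3.9 and 3.10]{BH}.
Since $h_t=O(t)$ and $r$ may be taken as small as we like, $f-g$ can be made arbitrarily $C^0$-small.
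Since $\sigma$ enters only through the choice of $\eta$, it may depend continuously on $\xi$.
\end{remark}

\begin{remark}
The curvature estimate uses nothing about $p$ and $q$ except $0\le p\le q\le1$.
If we take $p=q=s$, then \eqref{deff} is affine in $s$.
So the theorem also holds with $S_1(s)=S_2(s)=1-s$, and then each path $s\mapsto f(\xi,s)$ is a straight line segment in $\RR_{>\sigma}(M)$.
\end{remark}

\section{Applications to spaces of metrics} \label{applications}

For completeness we derive the comparison of boundary conditions.
The argument in this section is that of \cite[Sec.~4]{BH}.

Fix a set $\X$ of Riemannian metrics on $\dM$, a smooth function $\kappa\colon\dM\to\R$, and a smooth symmetric $2$-tensor field $b$ on $\dM$.
Given a boundary condition $*$, let $\RR^{*}\subset\RR_{>\sigma}(M)$ consist of the metrics $g$ which satisfy $*$ and $g_0\in\X$.
Let ${}^\nor\RR^{*}\subset\RR^{*}$ consist of those which are $C$-normal for some $C$.
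Inequalities for $\II$ are inequalities of bilinear forms.
The doubling condition $\D$ means that $g_0^{(\ell)}=0$ for all odd $\ell$.

\begin{corollary} \label{whe}
The following inclusions are weak homotopy equivalences:
\begin{enumerate}[\myicon]
\item ${}^\nor\RR^{\II=\kappa g_0}\hookrightarrow\RR^{*}$, where $*$ is one of $\II=\kappa g_0$, $\II\ge\kappa g_0$, $H=\kappa$, $H\ge\kappa$;
\item ${}^\nor\RR^{\II=b}\hookrightarrow\RR^{*}$, where $*$ is one of $\II=b$, $\II\ge b$;
\item ${}^\nor\RR^{\II=0}\hookrightarrow\RR^{\D}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write the inclusion as $Z\hookrightarrow Y$ and let $g\colon(D^m,\partial D^m)\to(Y,Z)$ be continuous, where $D^m$ is the closed ball of dimension $m\ge0$.
In the three cases put $k(\xi):=\kappa\,g(\xi)_0$, $k(\xi):=b$, and $k(\xi):=0$, respectively.
The condition defining $Y$ implies the trace inequality in Theorem~\ref{master}, so we obtain a homotopy $f$.

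By \ref{c} the boundary metric does not move.
For a fixed boundary metric, the condition which $Y$ imposes on $\II$ is convex and is satisfied by $k(\xi)$.
Hence $f$ stays in $Y$ by \ref{d}, together with \ref{g} in the doubling case.
It ends in $Z$ by \ref{b} and \ref{d}, and it keeps $\partial D^m$ in $Z$ by \ref{d} and \ref{e}.
Thus $Z$ meets every path component of $Y$ and all relative homotopy sets of $(Y,Z)$ are trivial.
The claim follows from the long exact homotopy sequence.
\end{proof}

If $Z\subset Y\subset Y'$ and both inclusions of $Z$ are weak homotopy equivalences, then so is $Y\hookrightarrow Y'$.
Corollary~\ref{whe} therefore contains Theorem~4.1 of \cite{BH}, as well as the statements about nonstrict boundary conditions in Corollary~4.3 and Theorem~4.5 of that paper.

\begin{thebibliography}{99}

\bibitem{AB}
K.~Akutagawa and B.~Botvinnik,
\emph{The relative Yamabe invariant},
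Comm. Anal. Geom. \textbf{10} (2002), 935--969.

\bibitem{BGM}
C.~B\"ar, P.~Gauduchon, and A.~Moroianu,
\emph{Generalized cylinders in semi-Riemannian and spin geometry},
Math. Z. \textbf{249} (2005), 545--580.

\bibitem{BHflex}
C.~B\"ar and B.~Hanke,
\emph{Local flexibility for open partial differential relations},
Comm. Pure Appl. Math. \textbf{75} (2022), 1377--1415; arXiv:1809.05703.

\bibitem{BH}
C.~B\"ar and B.~Hanke,
\emph{Boundary conditions for scalar curvature},
in: Perspectives in Scalar Curvature, Vol.~2, World Scientific, 2023, 325--377; arXiv:2012.09127.

\bibitem{BMN}
S.~Brendle, F.~C.~Marques, and A.~Neves,
\emph{Deformations of the hemisphere that increase scalar curvature},
Invent. Math. \textbf{185} (2011), 175--197; arXiv:1004.3088.

\bibitem{FHH}
G.~Frenck, B.~Hanke, and S.~Hirsch,
\emph{Surgery and total mean curvature},
arXiv:2601.10617 (2026).

\bibitem{FK}
G.~Frenck and D.~Kazaras,
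\emph{The space of psc metrics with Yamabe positive boundary},
arXiv:2612.13443 (2026).

\bibitem{Fr1}
H.~Frerichs,
\emph{Scalar curvature deformations with non-compact boundaries},
arXiv:2403.03941 (2024).

\bibitem{Fr2}
H.~Frerichs,
\emph{Boundary flexibility for curvature conditions},
arXiv:2609.14581 (2026).

\bibitem{Gromov2018}
M.~Gromov,
\emph{Metric inequalities with scalar curvature},
Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem{GL}
M.~Gromov and H.~B.~Lawson, Jr.,
\emph{Spin and scalar curvature in the presence of a fundamental group.~I},
Ann. of Math. (2) \textbf{111} (1980), 209--230.

\bibitem{Ko}
O.~Kobayashi,
\emph{Scalar curvature of a metric with unit volume},
Math. Ann. \textbf{279} (1987), 253--265.

\end{thebibliography}

\end{document}
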